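\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bx}{\boldsymbol{x}}

\title{Linear independence of values of generalized\\
hypergeometric $G$-functions through partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the criterion of David, Hirata-Kohno and Kawashima for
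the linear independence of $1$ and the $rm$ values taken at $m$ distinct points by
${}_rF_{r-1}$ and $r-1$ contiguous functions, over any number field and at any
place. Their study of a generalized Wronskian is replaced by a divisibility
argument for polynomials in one variable, which comes from the first order
recurrence of the partial sums. The hypotheses on the parameters and the
dependence on the points are kept in full. One additive constant in the statement
of 2022 is incorrect. We prove the criterion with a corrected constant, at least
as good as the one in the version given by the same authors in 2025.
\end{abstract}

\section{Introduction}

The series ${}_rF_{r-1}$ with rational parameters are basic examples of
$G$-functions, and they admit explicit Pad\'e approximants. These approximants were
studied by D.~V.~Chudnovsky and G.~V.~Chudnovsky (see the references in
\cite{DHK22}) and by Yu.~V.~Nesterenko \cite{Nest}, who obtained linear independence
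results at one point over $\Q$. S.~David, N.~Hirata-Kohno and M.~Kawashima
\cite[Theorem~2.1]{DHK22} treated several points, an arbitrary number field and an
arbitrary place. The purpose of this article is to prove their criterion in a few
pages.

The main difficulty in \cite{DHK22} is to show that a determinant of size $rm+1$,
formed with the approximants, is not zero. It is factored there as a polynomial in
the points, and reduced by induction to a determinant treated in \cite{DHKshift}.
The same authors gave a second proof in \cite{DHK25}, which relies on the kernels of
the linear maps attached to the contiguous functions. Kawashima
\cite[Proposition~6.1]{Kaw} then showed that, for holonomic series with a suitable
Rodrigues operator, such determinants are non-zero constants if and only if $1$ and
the series are linearly independent over the field of rational functions.

We use the same approximants, but we need no determinant, no differential operator
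and no functional independence. We fix one linear form in the values, and write its
approximations as combinations of its own partial sums. If $rm+1$ consecutive
approximations vanish, then the partial sums, suitably weighted, agree with an
exponential polynomial on a long interval. The relation between two consecutive
partial sums becomes a polynomial identity, and this identity forces each polynomial
to have more factors than its degree allows. The product formula then concludes the
proof. Apart from textbook facts, the only result we quote is the asymptotic size of
the least common multiple of an arithmetic progression \cite{BKS}.

Two ideas are borrowed from the theory of summation. Applying a difference operator
to weighted partial sums is the principle of the sequence transformations of
D.~Levin \cite{Levin}; see E.~J.~Weniger \cite{Weniger} for Pochhammer weights.
Propagating a factor along a first order difference equation is the mechanism behind
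the algorithm of R.~W.~Gosper \cite{Gosper}. What we add is the observation that
together they give the required non-vanishing directly.

One qualification is needed. \emph{We do not prove the criterion with the numerical
constant printed in} \cite{DHK22}. With that constant the statement covers divergent
series, and the derivation of the constant also loses a factor $rm$; see
Remark~\ref{rem22}. The later version \cite[Theorem~2.3]{DHK25} has a different
constant, in which this factor appears, and our theorem contains that version in all
cases.

\section{Notations and main result}

Let $K$ be a number field. For a place $v$ of $K$, put
$\varepsilon_v=[K_v:\R]/[K:\Q]$ if $v$ is infinite and $\varepsilon_v=0$ if $v$ is
finite. If $v$ is infinite, $|\cdot|_v$ is the $\varepsilon_v$-th power of the usual
modulus. If $v\mid p$, it is normalized by $|p|_v=p^{-[K_v:\Q_p]/[K:\Q]}$. Thus
$\sum_v\varepsilon_v=1$, each $|\cdot|_v$ satisfies the triangle inequality, and the
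product formula holds. For a vector $\boldsymbol{y}$ with entries in $K$, we write
\[
\|\boldsymbol{y}\|_v=\max_i|y_i|_v,\qquad
\hh_v(\boldsymbol{y})=\log\max(1,\|\boldsymbol{y}\|_v),\qquad
\hh(\boldsymbol{y})=\sum_v\hh_v(\boldsymbol{y}).
\]
For $y\in\Q$ with denominator $q=\den(y)$, and with $\varphi$ denoting Euler's
function, put
\[
\mu(y)=q\prod_{p\mid q}p^{1/(p-1)},\qquad
\delta(y)=\frac{q}{\varphi(q)}\sum_{\substack{1\le t\le q\\ \gcd(t,q)=1}}\frac1t .
\]
Put also $\mu_v(y)=|y|_v\,|p|_v^{-1/(p-1)}$ if $v$ lies above a prime $p\mid q$, and
$\mu_v(y)=1$ at all other places. Then $\mu_v(y)\ge1$, $\prod_v\mu_v(y)=\mu(y)$ and
$\delta(y)\le\den(y)$.

Fix integers $r\ge2$ and $m\ge1$. Let $a_1,\ldots,a_r,b_1,\ldots,b_{r-1}$ be
rational numbers outside $\Z_{\le0}$, and set $b_r=1$. With
$(y)_k=y(y+1)\cdots(y+k-1)$, we have
\[
{}_rF_{r-1}\biggl(\begin{matrix}a_1,\ldots,a_r\\ b_1,\ldots,b_{r-1}\end{matrix}
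\biggm|z\biggr)=\sum_{k=0}^\infty c_kz^k,\qquad
c_k=\prod_{j=1}^r\frac{(a_j)_k}{(b_j)_k}.
\]
We call this series $G_0(z)$, and for $1\le s\le r-1$ we put
\[
G_s(z)={}_rF_{r-1}\biggl(\begin{matrix}a_1+1,\ldots,a_r+1\\
b_1+1,\ldots,b_{r-s}+1,b_{r-s+1},\ldots,b_{r-1}\end{matrix}\biggm|z\biggr).
\]
Let $\ba=(\alpha_1,\ldots,\alpha_m)$ consist of distinct non-zero elements of $K$,
let $\beta\in K\setminus\{0\}$, and let $v_0$ be a place of $K$. Define
\begin{align*}
C&=rm\log2+r\Bigl(\log(rm+1)+rm\log\frac{rm+1}{rm}\Bigr),\\
\Gamma&=\sum_{j=1}^r\bigl(rm\,\delta(a_j)+(rm+1)\log\mu(b_j)+\log\mu_{v_0}(a_j)\bigr),\\
V_{v_0}(\ba,\beta)&=\log|\beta|_{v_0}-rm\,\hh(\ba,\beta)-(rm+1)\log\|\ba\|_{v_0}
+rm\,\hh_{v_0}(\ba,\beta)-C-\Gamma .
\end{align*}

\begin{theorem}\label{main}
Suppose that none of the numbers $a_k$ and $a_k+1-b_j$
$(1\le k\le r,\ 1\le j\le r-1)$ is a positive integer, and that
$V_{v_0}(\ba,\beta)>0$. Then the series $G_s(\alpha_i/\beta)$ converge in $K_{v_0}$,
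and the $rm+1$ numbers
\[
1,\qquad G_s(\alpha_i/\beta)\quad(1\le i\le m,\ 0\le s\le r-1)
\]
are linearly independent over $K$.
\end{theorem}

\begin{remark}\label{rem22}
In \cite[Theorem~2.1]{DHK22}, the term $\hh_{v_0}(\ba,\beta)$ is replaced by
$\log\|(\ba,\beta)\|_{v_0}$, which can only make the hypothesis more restrictive.
The one other difference is that $\Gamma$ is replaced by
\[
\Gamma'=\sum_{j=1}^r\Bigl(\log\mu'(a_j)+2\log\mu'(b_j)
+\frac{\den(a_j)\den(b_j)}{\varphi(\den(a_j))\varphi(\den(b_j))}\Bigr),\qquad
\mu'(y)=\prod_{p\mid\den(y)}p^{\frac p{p-1}}.
\]
This is usually smaller than $\Gamma$, but it has two defects.

First, $\Gamma'$ depends only on the primes dividing the denominators, and with it
the statement fails. Take $K=\Q$, the $2$-adic place, $r=2$, $m=1$,
$\alpha_1=b_1=1$ and $a_1=a_2=\beta=2^{-20}$. The quantity required to be positive in
\cite{DHK22} equals $18\log2-6\log3-4>1$. However,
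$|c_k\beta^{-k}|_2\ge2^{20k}$, so that $G_0(1/\beta)$ diverges.

Secondly, the proof of \cite[Theorem~6.1]{DHK22} uses common denominators of the first
$rmn$ coefficients and of their inverses, and counts them as if there were only $n$
coefficients. For $a_j=1/2$ and $b_j=1$ we have $c_k=\binom{2k}{k}^r4^{-rk}$. The
prime $2$ alone then contributes $r^2m\log4$ to the limit computed there. The value
claimed for the whole limit is $r(\log4+2)$, which is smaller as soon as $rm\ge3$. If
these denominators are bounded factor by factor at the right index, by
Lemmas~\ref{poch} and~\ref{lcm} below, the constant becomes
\[
\sum_{j=1}^r\log\mu(b_j)
+rm\sum_{j=1}^r\bigl(\log\mu(a_j)+\log\mu(b_j)+\delta(a_j)+\delta(b_j)\bigr),
\]
which exceeds $\Gamma$. So Theorem~\ref{main} contains the statement repaired in this
way. We do not decide whether the conclusion holds with $\Gamma'$ in the cases where
the series converge.
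\end{remark}

\begin{remark}\label{rem25}
The quantity used in \cite[Theorem~2.3]{DHK25} is obtained from $V_{v_0}(\ba,\beta)$
by replacing $\delta(a_j)$ with $\den(a_j)$, and both $\log\|\ba\|_{v_0}$ and
$\hh_{v_0}(\ba,\beta)$ with $\hh_{v_0}(\ba)$. (The $\mu_v$ of that paper is the inverse
of ours.) None of these changes increases it. The functions in that theorem are
non-zero multiples of $\sum_k(k+a_1)\cdots(k+a_s)c_kz^k$ for $0\le s\le r-1$. By
\eqref{contig} below, their values span the same space as ours. Hence
Theorem~\ref{main} implies that theorem.
\end{remark}

The approximations are introduced in Section~\ref{pa}, and their non-vanishing is
proved in Section~\ref{nonvan}. Section~\ref{est} bounds them at every place. In
Section~\ref{pf} we obtain Theorem~\ref{measure}, which has a weaker hypothesis and
includes a linear independence measure, and we deduce Theorem~\ref{main} from it.

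\section{Pad\'e approximation by partial sums}\label{pa}

\subsection{Preliminaries}

From now on, the parameters satisfy the hypothesis of Theorem~\ref{main}. Put
$x_i=\alpha_i/\beta$ and $\bx=(x_1,\ldots,x_m)$. For $t\ge0$, put
\[
A_t(X)=\prod_{j=1}^r(X+a_j)_t,\qquad B_t(X)=\prod_{j=1}^r(X+b_j)_t,\qquad
A=A_1,\quad B=B_1 .
\]
The polynomials $A_t$ and $B_t$ have degree $rt$ and no zero in $\Z_{\ge0}$, and
\begin{equation}\label{ratio}
c_{k+t}/c_k=A_t(k)/B_t(k)\qquad(k,t\ge0).
\end{equation}
Since $b_r=1$, the hypothesis says that $a_k-b_j\notin\Z_{\ge0}$ for
$1\le k,j\le r$. In other words,
\begin{equation}\label{coprime}
A(X)\text{ and }B(X+t)\text{ are coprime for every integer }t\ge0 .
\end{equation}

For $n\ge1$, let $E_n$ be the space of sequences $(U(k))_{k\ge0}$ of the form
\[
U(k)=\sum_{i=1}^mU_i(k)\,x_i^k,\qquad U_i\in K[X],\quad\deg U_i<rn .
\]
As the $x_i$ are distinct and non-zero, the usual description of linear recurrence
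sequences \cite[Section~1.1]{EPSW} reads as follows.

\begin{lemma}\label{rec}
The space $E_n$ consists of all solutions in $K$ of the linear recurrence with
characteristic polynomial $\prod_{i=1}^m(T-x_i)^{rn}$. The first $rmn$ terms of
$U\in E_n$ can be prescribed arbitrarily, and they determine the polynomials $U_i$.
\end{lemma}

\subsection{Construction of the approximations}

Put $F_s(z)=\sum_{k\ge0}k^sc_kz^k$ for $0\le s\le r-1$, with $0^0=1$. Let
$\bl=(\lambda_0,(\lambda_{i,s})_{i,s})\in K^{rm+1}$. We wish to study the linear form
\[
L=\lambda_0+\sum_{i=1}^m\sum_{s=0}^{r-1}\lambda_{i,s}F_s(x_i).
\]
Its partial sums are the elements of $K$ given by
\[
S_k=\lambda_0+\sum_{0\le\nu<k}c_\nu w(\nu),\qquad\text{where}\quad
w(k)=\sum_{i=1}^mw_i(k)x_i^k,\quad w_i(X)=\sum_{s=0}^{r-1}\lambda_{i,s}X^s .
\]
Note that $w\in E_1$. For $n\ge1$, set
\[
N=rm(n+1),\qquad M=rm(n+2),\qquad
\prod_{i=1}^m(T-x_i)^{r(n+1)}=\sum_{k=0}^Ng_kT^k .
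\]
For $0\le\ell\le rm$ and $\ell\le k\le N+\ell$, define
\[
\gamma_{\ell,k}=g_{k-\ell}\,\frac{B_n(k)}{n!^r\,c_k},\qquad
P_\ell=\sum_{k=\ell}^{N+\ell}\gamma_{\ell,k},\qquad
\Lambda_\ell=\sum_{k=\ell}^{N+\ell}\gamma_{\ell,k}S_k .
\]
All these numbers lie in $K$. Up to normalization and a shift of the indices, $P_\ell$
is the value at $\beta$ of the Pad\'e denominator of \cite[Section~3.2]{DHK22}, a
construction which that paper traces back to the Chudnovskys.

\begin{proposition}\label{pade}
If the series $F_s(x_i)$ converge in $K_{v_0}$, then
\[
P_\ell L-\Lambda_\ell=\sum_{t>n}\ \sum_{k=\ell}^{N+\ell}\gamma_{\ell,k}\,c_{k+t}\,w(k+t).
\]
\end{proposition}

\begin{proof}
Since $L-S_k=\sum_{t\ge0}c_{k+t}w(k+t)$, the formula holds with the sum taken over all
$t\ge0$. For $0\le t\le n$, \eqref{ratio} gives
\[
\frac{B_n(k)}{c_k}\,c_{k+t}\,w(k+t)=A_t(k)\,B_{n-t}(k+t)\,w(k+t).
\]
As a function of $k$, this is a polynomial of degree $rn$ times an element of $E_1$.
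So it lies in $E_{n+1}$, and the inner sum vanishes by Lemma~\ref{rec}.
\end{proof}

\section{Non-vanishing of the approximations}\label{nonvan}

The following statement takes the place of \cite[Section~4]{DHK22}.

\begin{proposition}\label{nonzero}
If $\bl\ne\boldsymbol0$, then for every $n\ge1$ at least one of
$\Lambda_0,\ldots,\Lambda_{rm}$ is not zero.
\end{proposition}

\begin{proof}
Suppose that they all vanish.

\emph{First step: a polynomial identity.} Put $u_k=B_n(k)S_k/c_k$. We multiply the
relation $S_{k+1}-S_k=c_kw(k)$ by $B_{n+1}(k)/c_k$ and use \eqref{ratio}. This gives
\begin{equation}\label{first}
A(k)\,u_{k+1}-B(k+n)\,u_k=B_{n+1}(k)\,w(k)\qquad(k\ge0).
\end{equation}
Let $U\in E_{n+1}$ be the sequence with $U(k)=u_k$ for $0\le k<N$. Our assumption is
that $\sum_kg_ku_{k+\ell}=0$ for $0\le\ell\le rm$. The sequence $U$ satisfies the same
relations, and $g_N=1$. Hence $U(k)=u_k$ for $0\le k\le N+rm=M$. By \eqref{first}, the
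sequence
\[
A(k)\,U(k+1)-B(k+n)\,U(k)-B_{n+1}(k)\,w(k)
\]
vanishes for $0\le k<M=rm(n+2)$. It belongs to $E_{n+2}$, so Lemma~\ref{rec} yields
\begin{equation}\label{poly}
x_i\,A(X)\,U_i(X+1)=B(X+n)\,U_i(X)+B_{n+1}(X)\,w_i(X)\qquad(1\le i\le m).
\end{equation}

\emph{Second step: divisibility.} For $-1\le t\le n$, put
\[
Q_t(X)=B(X+t)B(X+t+1)\cdots B(X+n-1).
\]
The empty product $Q_n=1$ divides $U_i$. Suppose that $Q_t$ divides $U_i$ for some $t$
with $0\le t\le n$. Then the polynomial
\[
Q_{t-1}(X+1)=Q_t(X)B(X+n)=B(X+t)\cdots B(X+n)
\]
divides both terms on the right of \eqref{poly}. It is coprime to $A(X)$ by
\eqref{coprime}, so it divides $U_i(X+1)$. That is, $Q_{t-1}$ divides $U_i$.

By induction, $Q_{-1}$ divides $U_i$. But $\deg Q_{-1}=r(n+1)>\deg U_i$, so $U_i=0$ for
every $i$. Now \eqref{poly} gives $w_i=0$ for every $i$, and
$B_n(0)\lambda_0=u_0=U(0)=0$. Therefore $\bl=\boldsymbol0$.
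\end{proof}

\section{Estimates}\label{est}

The symbols $O$ and $o$ may depend on $K$, the parameters, $\bx$ and the place under
consideration. They are uniform in $\bl$, in $\ell$ and in all summation indices. For
each place $v$, put
\[
\rho_v=\prod_{j=1}^r\frac{\mu_v(b_j)}{\mu_v(a_j)},\qquad
\kappa_v=\max(\rho_v,\|\bx\|_v),\qquad
C_v=\varepsilon_vC+\sum_{j=1}^r\log\mu_v(b_j).
\]
At almost all places, $\rho_v=\kappa_v=1$ and $C_v=0$. For $y\in\Q\setminus\Z_{\le0}$
with denominator $q$, let $D_k(y)\ge1$ be the least common multiple of the integers
$q(y+\nu)$ with $0\le\nu<k$. We begin with classical facts on Pochhammer symbols.

\begin{lemma}\label{poch}
Let $y\in\Q\setminus\Z_{\le0}$, $q=\den(y)$ and $k,t\ge0$.
\begin{itemize}
\item[$(i)$] If $v$ is finite, then $|(y+k)_t/t!|_v\le\mu_v(y)^t$.
\item[$(ii)$] If $v$ is finite and $v\nmid q$, then $|(y+k)_t/t!|_v\ge|D_{k+t}(y)|_v$.
\item[$(iii)$] At every place $v$, we have $\log|c_k|_v=-k\log\rho_v+O(\log(k+2))$.
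\end{itemize}
\end{lemma}

\begin{proof}
Let $v\mid p$. If $p\mid q$, then each factor of $(y+k)_t$ has absolute value $|y|_v$.
By Legendre's formula,
\begin{equation}\label{leg}
|(y+k)_t/t!|_v=\mu_v(y)^t\,|p|_v^{\,s_p(t)/(p-1)},
\end{equation}
where $s_p(t)$ is the sum of the digits of $t$ in base $p$. If $p\nmid q$, then
$y\in\Z_p$, and so $(y+k)_t/t!=\binom{y+k+t-1}{t}\in\Z_p$. This proves $(i)$.
Assertion $(ii)$ is trivial for $t=0$, and otherwise follows from the partial fraction
expansion
\[
\frac{t!}{(y+k)_t}=\sum_{\nu=0}^{t-1}(-1)^\nu\binom{t-1}{\nu}\frac{t}{y+k+\nu}.
\]

For $(iii)$, it suffices to show that
$\log|(y)_k/k!|_v=k\log\mu_v(y)+O(\log(k+2))$. If $v$ is infinite, this follows from
$(y)_k/k!=\prod_{\nu=1}^k(1+(y-1)/\nu)$, where no factor is zero. If $v\mid q$, it
follows from \eqref{leg}. At the other places it follows from $(i)$ and $(ii)$, because
$|D_k(y)|_v=\min_{\nu<k}|q(y+\nu)|_v\ge(q|y|+qk)^{-1}$ for $k\ge1$.
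\end{proof}

\begin{lemma}[Bateman, Kalb and Stenger \cite{BKS}]\label{lcm}
For $y\in\Q\setminus\Z_{\le0}$, we have $\log D_k(y)=\delta(y)k+o(k)$ as $k\to\infty$.
\end{lemma}

This consequence of the prime number theorem for arithmetic progressions is stated in
\cite{BKS} for progressions with positive terms. Finitely many negative terms change
$\log D_k(y)$ only by $O(1)$.

Let $\mathfrak S$ be the finite set consisting of $v_0$, the infinite places, and the
places dividing the denominator of some $a_j$ or $b_j$. Put
\[
D=\prod_{j=1}^rD_M(a_j),\qquad
\Omega=(rm+1)\log\frac{\rho_{v_0}}{\|\bx\|_{v_0}} .
\]

\begin{lemma}\label{bounds}
Let $0\le\ell\le rm$.
\begin{itemize}
\item[$(i)$] For $v\notin\mathfrak S$, we have
$|\Lambda_\ell|_v\le\|\bl\|_v\,\kappa_v^{M}\,|D|_v^{-1}$.
\item[$(ii)$] For $v\in\mathfrak S$, we have
$|\Lambda_\ell|_v\le\|\bl\|_v\,\kappa_v^{rmn}e^{nC_v+o(n)}$ and
$|P_\ell|_v\le\kappa_v^{rmn}e^{nC_v+o(n)}$.
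\item[$(iii)$] If $\Omega>0$, then the series $F_s(x_i)$ converge in $K_{v_0}$, and
\[
|P_\ell L-\Lambda_\ell|_{v_0}\le
\|\bl\|_{v_0}\,\kappa_{v_0}^{rmn}\,e^{nC_{v_0}-n\Omega+o(n)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Up to sign, $g_k$ is a sum of at most $2^N$ monomials of degree $N-k$ in the $x_i$.
Hence $|g_k|_v\le2^{N\varepsilon_v}\|\bx\|_v^{N-k}$. Next, $B_n(k)/n!^r$ is the product
of the numbers $(b_j+k)_n/n!$. At a finite place, these are bounded by
Lemma~\ref{poch}~$(i)$. For $k\le M$ and an integer $b\ge\max_j|b_j|$, their usual
modulus is at most
\[
\binom{M+b+n}{n}
=\exp\Bigl(n\log(rm+1)+rmn\log\frac{rm+1}{rm}+o(n)\Bigr),
\]
by Stirling's formula. Thus, at every place,
\begin{equation}\label{basic}
|\gamma_{\ell,k}c_k|_v\le\|\bx\|_v^{N+\ell-k}\,e^{nC_v+\varepsilon_vo(n)},\qquad
|w(\nu)|_v\le\bigl(rm(\nu+1)^r\bigr)^{\varepsilon_v}\|\bl\|_v\|\bx\|_v^\nu ,
\end{equation}
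the second bound being immediate from the definition of $w$.

The number $\Lambda_\ell$ is a sum of at most $(M+1)^2$ terms. They are the
$\gamma_{\ell,k}c_\nu w(\nu)$ with $\nu<k$, and the $\gamma_{\ell,k}c_0\lambda_0$, for
which we set $\nu=0$. By \eqref{basic}, each term has absolute value at most
\begin{equation}\label{term}
\|\bl\|_v\,\|\bx\|_v^{N+\ell-(k-\nu)}\,|c_\nu/c_k|_v\,e^{nC_v+\varepsilon_vo(n)},
\qquad 0\le\nu\le k\le N+\ell\le M .
\end{equation}

$(i)$ Here $\rho_v=1$ and $C_v=\varepsilon_v=0$. By \eqref{ratio} and
Lemma~\ref{poch}~$(i)$, $(ii)$,
\[
|c_\nu/c_k|_v=\prod_{j=1}^r
\left|\frac{(b_j+\nu)_{k-\nu}}{(a_j+\nu)_{k-\nu}}\right|_v\le|D|_v^{-1}.
\]
We conclude by \eqref{term} and the ultrametric inequality.

$(ii)$ By Lemma~\ref{poch}~$(iii)$, $|c_\nu/c_k|_v=\rho_v^{k-\nu}e^{o(n)}$. So
\eqref{term} is at most $\|\bl\|_v\kappa_v^{N+\ell}e^{nC_v+o(n)}$. Since
$N+\ell=rmn+O(1)$, the bound for $\Lambda_\ell$ follows. The bound for $P_\ell$ is the
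case $\bl=(1,0,\ldots,0)$.

$(iii)$ Write $v=v_0$ and $\tau=\|\bx\|_v/\rho_v$. Then $\tau<1$ and $\kappa_v=\rho_v$,
and the series converge by Lemma~\ref{poch}~$(iii)$. The same lemma and \eqref{basic}
give
\[
|\gamma_{\ell,k}\,c_{k+t}\,w(k+t)|_v\le
\|\bl\|_v\,(\kappa_v\tau)^{N+\ell}\,e^{nC_v+o(n)}\,(M+t)^{O(1)}\tau^t .
\]
We insert this in Proposition~\ref{pade}. Since
$\sum_{t>n}(M+t)^{O(1)}\tau^t\le\tau^ne^{o(n)}$ and $\tau^{rm+1}=e^{-\Omega}$, the
assertion follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

We first establish a more precise result. For $\bl\ne\boldsymbol0$, let
$\mathrm H(\bl)=\prod_v\|\bl\|_v\ge1$ be its projective height. Put
\[
W=\Omega-rm\sum_v\log\kappa_v-C-\sum_{j=1}^r\bigl(rm\,\delta(a_j)+\log\mu(b_j)\bigr).
\]

\begin{theorem}\label{measure}
Let the parameters $a_j,b_j$ be as in Theorem~$\ref{main}$, and suppose that
$0<\epsilon<W$. Then the series $F_s(x_i)$ converge in $K_{v_0}$, and there is a
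constant $c>0$ such that every non-zero $\bl\in K^{rm+1}$ satisfies
\[
\Bigl|\lambda_0+\sum_{i=1}^m\sum_{s=0}^{r-1}\lambda_{i,s}F_s(x_i)\Bigr|_{v_0}
\ge c\,\|\bl\|_{v_0}\,\mathrm H(\bl)^{-\Omega/(W-\epsilon)} .
\]
\end{theorem}

\begin{proof}
We have $\sum_v\log\kappa_v\ge\sum_v\log|x_1|_v=0$. Hence $\Omega\ge W>0$, and
Lemma~\ref{bounds}~$(iii)$ applies. For each $n$, Proposition~\ref{nonzero} provides an
index $\ell$ with $\Lambda_\ell\ne0$. Writing
$\Lambda_\ell=P_\ell L-(P_\ell L-\Lambda_\ell)$, we get from
Lemma~\ref{bounds}~$(ii)$, $(iii)$
\[
|\Lambda_\ell|_{v_0}\le\|\bl\|_{v_0}\,\kappa_{v_0}^{rmn}\,e^{nC_{v_0}+o(n)}
\Bigl(\frac{|L|_{v_0}}{\|\bl\|_{v_0}}+e^{-n\Omega}\Bigr).
\]
At the other places we use Lemma~\ref{bounds}~$(i)$, $(ii)$. Note that
$\sum_vC_v=C+\sum_j\log\mu(b_j)$, and that Lemma~\ref{lcm} gives
\[
\prod_{v\notin\mathfrak S}|D|_v^{-1}\le D
=\exp\Bigl(rmn\sum_{j=1}^r\delta(a_j)+o(n)\Bigr).
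\]
By the product formula for $\Lambda_\ell$, there is therefore an integer $n_0\ge1$,
independent of $\bl$, such that
\[
1\le\mathrm H(\bl)\,e^{n(\Omega-W+\epsilon)}
\Bigl(\frac{|L|_{v_0}}{\|\bl\|_{v_0}}+e^{-n\Omega}\Bigr)\qquad(n\ge n_0).
\]
Take $n=n_0+\lceil\log(2\mathrm H(\bl))/(W-\epsilon)\rceil$. Then
$\mathrm H(\bl)e^{-n(W-\epsilon)}\le1/2$, and so
$|L|_{v_0}\ge\|\bl\|_{v_0}e^{-n\Omega}$. This is the required bound, with
$c=e^{-(n_0+1)\Omega}\,2^{-\Omega/(W-\epsilon)}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
We check that $W>0$. Put $Z=\sum_{v\ne v_0}\hh_v(\ba,\beta)$, so that
\[
V_{v_0}(\ba,\beta)=-\log\|\bx\|_{v_0}-rm\bigl(Z+\log\|\ba\|_{v_0}\bigr)-C-\Gamma .
\]
The product formula for $\alpha_1$ gives $Z+\log\|\ba\|_{v_0}\ge0$. As
$V_{v_0}(\ba,\beta)>0$, we obtain
\begin{equation}\label{radius}
\log\|\bx\|_{v_0}<-\sum_{j=1}^r\log\mu_{v_0}(a_j)\le\log\rho_{v_0},
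\end{equation}
and thus $\kappa_{v_0}=\rho_{v_0}$. At every place,
$\log\kappa_v\le\hh_v(\ba,\beta)-\log|\beta|_v+\sum_j\log\mu_v(b_j)$. Hence
\[
\sum_v\log\kappa_v\le\log\rho_{v_0}+Z+\log|\beta|_{v_0}+\sum_{j=1}^r\log\mu(b_j).
\]
Substituting this in the definition of $W$, and using the second inequality of
\eqref{radius}, we find $W\ge V_{v_0}(\ba,\beta)>0$. By Theorem~\ref{measure}, the
numbers $1$ and $F_s(x_i)$ are linearly independent over $K$.

Finally, $G_0=F_0$, and for $1\le s\le r-1$ a comparison of coefficients gives
\begin{equation}\label{contig}
\frac{a_1\cdots a_r}{b_1\cdots b_{r-s}}\,z\,G_s(z)
=\sum_{k=0}^\infty\Bigl(\prod_{j=r-s+1}^r(k+b_j-1)\Bigr)c_kz^k .
\end{equation}
The product is a monic polynomial of degree $s$ in $k$. So, for each $i$, the series
$G_0(x_i),\ldots,G_{r-1}(x_i)$ converge, and they are obtained from
$F_0(x_i),\ldots,F_{r-1}(x_i)$ by an invertible triangular matrix with entries in $K$.
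The theorem follows.
\end{proof}

\end{document}
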